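\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
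\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\diag}{diag}
\newcommand{\batorank}{\operatorname{bato\text{-}rank}}

\begin{document}

\title[Identifiability of two-orthogonal decompositions]{Identifiability of two-orthogonal tensor decompositions, with and without alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sum of rank-one tensors is two-orthogonal if any two summands are orthogonal in at least two factors. We prove that, for generic coefficients, such a sum is the only way to write the tensor as a sum of distinct critical rank-one approximations. This removes basis alignment from Ribot's identifiability theorem and confirms a conjecture of Ribot, Horobe\c{t}, Seigal and Turatti in every format. For basis-aligned (bato) decompositions, we show that uniqueness fails exactly along finitely many linear subspaces, and we give a sharp bound on their codimension. We also settle Ribot's three conjectures on bato tensors. These tensors form a real algebraic variety, and their bato rank is multiplicative under tensor products, but it is not additive under direct sums.
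\end{abstract}
\maketitle

\section{Introduction}

The singular value decomposition (SVD) writes a matrix as a sum of critical rank-one approximations. If the nonzero singular values are distinct, the matrix has no other critical rank-one approximations, so the decomposition is unique. For tensors of higher order this reasoning breaks down. Even a diagonal tensor has many critical rank-one approximations besides its diagonal terms \cite{RS}, and a different selection of them might add up to the same tensor. We study when this happens for the following generalizations of the SVD.

\begin{definition}
Rank-one tensors $\cU_i=\bu_i^{(1)}\otimes\cdots\otimes\bu_i^{(d)}$, $i=1,\dots,r$, are \emph{two-orthogonal} if, whenever $i\ne j$, we have $\bu_i^{(k)}\perp\bu_j^{(k)}$ for at least two values of $k$. Their sum is then a \emph{two-orthogonal decomposition}. It is \emph{basis-aligned}, or \emph{bato}, if for each $k$ the vectors $\bu_1^{(k)},\dots,\bu_r^{(k)}$ are multiples of vectors from a single orthonormal basis. We identify a decomposition with its set of summands.
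\end{definition}

Two-orthogonality arose in work of Vannieuwenhoven, Nicaise, Vandebril and Meerbergen on optimal truncations \cite{VNVM}. Ribot, Horobe\c{t}, Seigal and Turatti showed that it characterizes the decompositions obtained by subtracting critical rank-one approximations in any order \cite{RHST}. They proved that a generic two-orthogonal $2\times2\times2$ tensor has only one two-orthogonal decomposition \cite[Theorem 1.5]{RHST}, and conjectured the same for all formats. Ribot then proved that, in every format, a bato decomposition with generic coefficients is unique among bato decompositions \cite[Theorem 1.4]{Ribot}. A related uniqueness theorem, for orthogonal bases of singular vector tuples, appears in \cite{RSZ}.

Ribot's proof recovers the factors as singular vectors of the flattenings, so both the given decomposition and its competitor must be basis-aligned. This is a strong restriction.

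\begin{example}
Let $n=2m$. The decomposition $\sum_{i,j=1}^m\be_i\otimes\be_j\otimes\bw_{ij}\in(\R^n)^{\otimes3}$ is two-orthogonal if the vectors in each row and each column of the array $(\bw_{ij})$ are orthogonal. Choosing them one at a time, we meet $m^2(m-1)$ linear conditions in total. Hence these tensors form a set of dimension at least $m^2(m+1)>n^3/8$. The set of bato tensors has dimension only $n^2+3\binom n2$ \cite[Theorem 1.6]{Ribot}.
\end{example}

Our main result requires no alignment of the given decomposition, and neither alignment nor orthogonality of its competitor. Throughout, $V=\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ with $d\ge2$.

\begin{theorem}\label{thm:main}
Let $\cU_1,\dots,\cU_r\in V$ be any two-orthogonal rank-one tensors. For all $s\in\R^r$ outside a proper algebraic subset, the tensor $\cT=\sum_i s_i\cU_i$ has finitely many critical rank-one approximations, and $\{s_1\cU_1,\dots,s_r\cU_r\}$ is the only set of them whose squared norms add up to $\|\cT\|^2$. In particular, it is the only set of them with sum $\cT$, and it is the only two-orthogonal decomposition of $\cT$.
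\end{theorem}

The hypothesis cannot be weakened: without two-orthogonality, the summands $s_i\cU_i$ are not all critical for generic $s$ (Remark~\ref{rem:necessary}). Following \cite{RHST}, let $W_r\subseteq V$ be the Zariski closure of the set of tensors that have a two-orthogonal decomposition with at most $r$ summands. For large $r$ this is the \emph{two-orthogonal variety}, so the next statement contains the conjecture above.

\begin{corollary}\label{cor:variety}
For every $r$, each tensor in a Zariski open dense subset of $W_r$ has exactly one two-orthogonal decomposition, and this decomposition has at most $r$ summands.
\end{corollary}

In the aligned case we can also describe the coefficients that are not generic. A \emph{partial Latin hyperrectangle} is a set $L\subseteq[n_1]\times\cdots\times[n_d]$ in which any two tuples differ in at least two coordinates. It is a \emph{Latin hypercube} if all $n_k=n$ and $|L|=n^{d-1}$. Write $\be_\bi=\be_{i_1}\otimes\cdots\otimes\be_{i_d}$. Let $V_L$ be the space of tensors $\sum_{\bi\in L}s_\bi\be_\bi$, and let $V_L^\times$ be the subset where all $s_\bi\ne0$. Every bato decomposition takes this form in suitable orthonormal bases. Let $B_m(L)\subseteq V_L^\times$ be the set of tensors with a bato decomposition that omits at least $m$ of the summands $s_\bi\be_\bi$. Thus $B_1(L)$ is the set where the bato decomposition is not unique.

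The proof of \cite[Theorem 1.4]{Ribot} places $B_1(L)$ in a union of quadric hypersurfaces. For matrices, it is cut out by the linear conditions $s_\bi=\pm s_{\mathbf j}$. Linearity persists in every order.

\begin{theorem}\label{thm:exceptional}
Let $L$ be a partial Latin hyperrectangle.
\begin{enumerate}[label=(\roman*)]
\item The set $B_m(L)$ is the intersection of $V_L^\times$ with a finite union of linear subspaces of $V_L$, each of codimension at least $m/2$.
\item If $d\ge3$ and $L\subseteq[n]^d$ is a Latin hypercube, then $B_1(L)$ has codimension at least $(\frac12-2^{-d})\,n^{d-1}$ in $V_L$. Whenever $4\mid n$, equality holds for some $L$.
\item Every tensor in $V$ has finitely many bato decompositions up to the action of its stabilizer in $\mathrm O(n_1)\times\cdots\times\mathrm O(n_d)$. Their number is bounded in terms of $n_1,\dots,n_d$.
\end{enumerate}
\end{theorem}

For instance, the $n^2$ coefficients on a Latin square must satisfy at least $3n^2/8$ independent linear conditions before a second bato decomposition can appear.

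The \emph{bato rank} of a tensor is the least number of summands in one of its bato decompositions. Ribot deduced from identifiability that it is generically additive under direct sums and multiplicative under tensor products, and conjectured that both identities always hold \cite[Conjectures 3.20 and 3.21]{Ribot}. The second conjecture has a short proof (Proposition~\ref{prop:product}). The first is false, and bato rank is not even monotone under direct sums.

\begin{theorem}\label{thm:additivity}
For every $d\ge3$ and $\varepsilon>0$ there are bato tensors $\cS$ and $\cT$ of order $d$ with
\[
\batorank(\cS\oplus\cT)<\varepsilon\cdot\batorank(\cT).
\]
\end{theorem}

Finally, let $X_L$ be the set of tensors obtained from $V_L$ by orthogonal changes of basis. Ribot showed that the Zariski closures $\overline{X_L}$, for maximal $L$, are the irreducible components of the Zariski closure of the set of bato tensors \cite[Theorem 1.7]{Ribot}. He conjectured that no closures are needed \cite[Conjecture 4.4]{Ribot}. For diagonal $L$ this is a theorem of Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR}. We prove it for all $L$.

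\begin{theorem}\label{thm:closed}
The set $X_L$ is Zariski closed in $V$ for every partial Latin hyperrectangle $L$. Hence so are the set of bato tensors and the set of tensors of bato rank at most $r$.
\end{theorem}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:two} treats two-orthogonal decompositions and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:variety}. Section~\ref{sec:bato} turns to bato decompositions and proves Theorems~\ref{thm:exceptional} and~\ref{thm:additivity}. Section~\ref{sec:variety} proves Theorem~\ref{thm:closed}.

\section{Background on tensors}\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $\Z_n=\Z/n\Z$. Over any field $F\supseteq\R$, the symbol $\langle\cdot,\cdot\rangle$ denotes the standard \emph{bilinear} form on vectors or tensors. We use it to view tensors as multilinear maps.

\subsection*{Critical rank-one approximations}
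A \emph{critical rank-one approximation} of $\cT$ over $F$ is a tensor $\cY=\lambda\,\by^{(1)}\otimes\cdots\otimes\by^{(d)}$, with $\lambda\in F\setminus\{0\}$ and $\by^{(k)}\in F^{n_k}$, such that
\begin{equation}\label{eq:critical}
\langle\by^{(k)},\by^{(k)}\rangle=1,\qquad
\cT(\by^{(1)},\dots,\by^{(k-1)},\,\cdot\,,\by^{(k+1)},\dots,\by^{(d)})=\lambda\by^{(k)}
\end{equation}
for all $k\in[d]$. For $F=\R$ these are the critical points of the squared distance from $\cT$ on the manifold of rank-one tensors \cite[Proposition 2.5]{RHST}. Note that $\langle\cT,\cY\rangle=\lambda^2=\langle\cY,\cY\rangle$. Therefore a set $C$ of critical rank-one approximations with sum $\cT$ satisfies
\begin{equation}\label{eq:norm}
\sum_{\cY\in C}\langle\cY,\cY\rangle=\langle\cT,\cT\rangle.
\end{equation}
In a two-orthogonal decomposition, contracting with $d-1$ factors of one summand kills every other summand. Hence all the summands are critical rank-one approximations.

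\subsection*{Change of basis}
The group $G=\mathrm O(n_1)\times\cdots\times\mathrm O(n_d)$ acts on $V$ factor by factor. Its Lie algebra $\fg$ consists of tuples $\Omega=(\Omega^{(1)},\dots,\Omega^{(d)})$ of skew-symmetric matrices, and acts on $V$ by skew-symmetric operators. For $g\in G$, the entries of $g\cT$ are the coordinates of $\cT$ in the bases formed by the columns of the matrices $(g^{(k)})^{-1}$. If $g\cT\in V_L$ for a partial Latin hyperrectangle $L$, then expanding $\cT$ in these bases yields a bato decomposition, which we say is \emph{given by $g$}. All bato decompositions arise in this way.

\subsection*{Flattenings}
We write $S^{(k)}$ for the mode-$k$ flattening of $\cS$, a matrix with $n_k$ rows. The following observation underlies \cite[Theorem 1.3]{Ribot}. It is also standard in the study of moment maps, where partial Latin supports are called \emph{free}; see \cite{BCLNWZ}.

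\begin{lemma}\label{lem:diagonal}
Let $\cS,\cS'$ be real or complex tensors supported on a partial Latin hyperrectangle $L$. Then $S^{(k)}(S'^{(k)})^\top$ is diagonal, with $a$-th entry $\sum_{\bi\in L,\,i_k=a}s_\bi s'_\bi$. Moreover, $\langle\Omega\cS,\cS'\rangle=0$ for all $\Omega\in\fg$.
\end{lemma}

\begin{proof}
A nonzero off-diagonal entry would require two tuples of $L$ that differ only in coordinate $k$. The last claim follows from $\langle\Omega\cS,\cS'\rangle=\sum_k\operatorname{tr}\big(\Omega^{(k)}S^{(k)}(S'^{(k)})^\top\big)$.
\end{proof}

\section{Two-orthogonal decompositions}\label{sec:two}

Fix real two-orthogonal tensors $\cU_i=\bu_i^{(1)}\otimes\cdots\otimes\bu_i^{(d)}$, $i\in[r]$. After rescaling, all factors are unit vectors. The idea is to make one coefficient much larger than the others, and to show that \eqref{eq:norm} cannot hold without the corresponding summand. To reach a Zariski open set of coefficients we must do this for complex critical points, whose factors could be unbounded. We control them by working over a valued field, as is done for other distance problems in \cite[\S7]{DRS}.

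\subsection{Critical points over Hahn series}
Choose positive reals $\gamma_1,\dots,\gamma_r$ that are linearly independent over $\Q$, with $\gamma_1<\gamma_i$ for all $i>1$. Let $\K$ be the field of formal series
\[
f=\sum_{\alpha\in\Q^r}f_\alpha z_1^{\alpha_1}\cdots z_r^{\alpha_r},\qquad f_\alpha\in\C,
\]
for which $\{\alpha\cdot\gamma\mid f_\alpha\ne0\}\subset\R$ is well ordered. This field is algebraically closed \cite{MacLane}, and $z_1,\dots,z_r$ are algebraically independent over $\C$. It has the valuation $v(f)=\min\{\alpha\cdot\gamma\mid f_\alpha\ne0\}$, with $v(0)=\infty$. The valuation of a vector is the least valuation of its entries. We use two further operations.
\begin{itemize}
\item The derivation $\theta_i=z_i\,\partial/\partial z_i$ multiplies $f_\alpha$ by $\alpha_i$. Hence $v(\theta_if)\ge v(f)$.
\item Conjugating the coefficients is an automorphism $f\mapsto\bar f$ with $v(\bar f)=v(f)$. For $\by\in\K^n$ we have $v(\langle\by,\bar\by\rangle)=2v(\by)$, since the leading coefficients of the nonzero products $y_a\bar y_a$ are positive and cannot cancel.
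\end{itemize}
Consider the tensor $\cZ=\sum_iz_i\cU_i$ over $\K$.

\begin{lemma}\label{lem:hahn}
Let $\cY=\lambda\,\by^{(1)}\otimes\cdots\otimes\by^{(d)}$ be a critical rank-one approximation of $\cZ$ over $\K$, written as in \eqref{eq:critical}. Then
\begin{enumerate}[label=(\roman*)]
\item $v(\by^{(k)})\ge0$ for all $k$;
\item either $\cY=z_1\cU_1$ or $v(\lambda)>\gamma_1$.
\end{enumerate}
Moreover, there are only finitely many such $\cY$.
\end{lemma}

\begin{proof}
Put $c_{ik}=\langle\bu_i^{(k)},\by^{(k)}\rangle$. Differentiating $\langle\by^{(k)},\by^{(k)}\rangle=1$ gives $\langle\by^{(k)},\theta_i\by^{(k)}\rangle=0$. Differentiating $\lambda=\cZ(\by^{(1)},\dots,\by^{(d)})$ and using \eqref{eq:critical}, we get the usual first-order perturbation formula
\begin{equation}\label{eq:derivative}
\theta_i\lambda=z_i\prod_{\ell}c_{i\ell}+\sum_k\lambda\langle\by^{(k)},\theta_i\by^{(k)}\rangle=z_i\prod_\ell c_{i\ell}.
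\end{equation}
Next, pair the second equation in \eqref{eq:critical} with $\bar\by^{(k)}$. Since the vectors $\bu_i^{(k)}$ are real,
\[
\lambda\,\langle\by^{(k)},\bar\by^{(k)}\rangle=\sum_{i=1}^r z_i\,\bar c_{ik}\prod_{\ell\ne k}c_{i\ell}.
\]
By \eqref{eq:derivative}, the $i$-th term on the right has valuation $v(\theta_i\lambda)\ge v(\lambda)$. Hence $v(\lambda)+2v(\by^{(k)})\ge v(\lambda)$, which proves (i).

Let $\pi_k$ be the orthogonal projection onto the hyperplane perpendicular to $\bu_1^{(k)}$, and let $\mu=\min_kv(\pi_k\by^{(k)})$. If $\mu=\infty$, then $\by^{(k)}=\pm\bu_1^{(k)}$ for all $k$, and so $\cY=z_1\cU_1$. Otherwise choose $k$ attaining the minimum. Applying $\pi_k$ to \eqref{eq:critical} gives
\[
\lambda\,\pi_k\by^{(k)}=\sum_{i>1}z_i\Big(\prod_{\ell\ne k}c_{i\ell}\Big)\pi_k\bu_i^{(k)}.
\]
For each $i>1$, two-orthogonality provides an index $\ell\ne k$ with $\bu_i^{(\ell)}\perp\bu_1^{(\ell)}$. For this index, $c_{i\ell}=\langle\bu_i^{(\ell)},\pi_\ell\by^{(\ell)}\rangle$ has valuation at least $\mu$. The other factors $c_{i\ell}$ have nonnegative valuation by (i). Thus the right side has valuation greater than $\gamma_1+\mu$, while the left side has valuation $v(\lambda)+\mu$. This proves (ii).

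The solutions of \eqref{eq:critical} with $\lambda\ne0$ form a constructible set over $\K$. By Chevalley's theorem, the values taken on it by any one entry of $\by^{(k)}$ form a finite or cofinite subset of $\K$. By (i) this subset misses $z_1^{-1},z_1^{-2},\dots$, so it is finite. Since the vectors $\by^{(k)}$ determine $\lambda$, there are finitely many solutions.
\end{proof}

\subsection{Generic uniqueness}
We now replace the variables $z_i$ by complex numbers.

\begin{proposition}\label{prop:complex}
There is a nonzero polynomial $\Delta\in\R[s_1,\dots,s_r]$, divisible by $s_1\cdots s_r$, with the following property. If $s\in\C^r$ and $\Delta(s)\ne0$, then $\cT=\sum_is_i\cU_i$ has finitely many critical rank-one approximations over $\C$, and every set of them that satisfies \eqref{eq:norm} contains $s_1\cU_1,\dots,s_r\cU_r$.
\end{proposition}

\begin{proof}
Let $N$ be the number of critical rank-one approximations of $\cZ$ over $\K$. Let $P(s)$ be the following statement: $\sum_is_i\cU_i$ has at most $N$ critical rank-one approximations, and every set of at most $N$ of them that satisfies \eqref{eq:norm} contains $s_1\cU_1$.

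The statement $P(z)$ holds over $\K$. Indeed, $\langle\cZ,\cZ\rangle=\sum_iz_i^2$ has valuation $2\gamma_1$. By Lemma~\ref{lem:hahn}, every critical rank-one approximation $\cY\ne z_1\cU_1$ has $v(\langle\cY,\cY\rangle)=2v(\lambda)>2\gamma_1$.

Now $P(s)$ is a first-order formula in the language of rings, with real parameters. By quantifier elimination \cite[Theorem 3.2.2]{Marker}, it is equivalent to a Boolean combination of finitely many equations $p_j(s)=0$ with $p_j\in\R[s]$, and the same combination works over every algebraically closed field containing $\R$. No nonzero $p_j$ vanishes at $z$. Hence $P(s)$ holds at every $s\in\C^r$ where the product $\Delta_1$ of the nonzero $p_j$ does not vanish.

Repeating the argument with each $\cU_i$ in the role of $\cU_1$ gives polynomials $\Delta_i$. Take $\Delta=\prod_is_i\Delta_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
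Let $s\in\R^r$ with $\Delta(s)\ne0$, and let $C$ be a set of real critical rank-one approximations that satisfies \eqref{eq:norm}. By Proposition~\ref{prop:complex}, it contains all the $s_i\cU_i$. Their squared norms already add up to $\|\cT\|^2$, so $C$ has no other elements. The remaining claims follow because every set of critical rank-one approximations with sum $\cT$, and so every two-orthogonal decomposition, satisfies \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variety}]
By a \emph{complex decomposition} we mean a decomposition into complex rank-one tensors $\cY$ with $\langle\cY,\cY\rangle\ne0$ that are two-orthogonal for the bilinear form. Its summands are critical rank-one approximations over $\C$. They are linearly independent, so there are at most $\dim V$ of them. Let $U$ be the set of complex tensors that have exactly one complex decomposition, this decomposition having at most $r$ summands. By quantifier elimination, $U$ is constructible.

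Let $W_r^\circ$ be the set of real tensors that have a two-orthogonal decomposition with at most $r$ summands, and let $W_r^\C$ be its complex Zariski closure. Take such a decomposition $\sum_is_i\cU_i$, and perturb $s$ so that $\Delta(s)\ne0$. By Proposition~\ref{prop:complex}, every complex decomposition of the perturbed tensor contains all the $s_i\cU_i$. Any remaining summands would add up to zero, contrary to linear independence. Hence $U\cap W_r^\circ$ is Euclidean dense in $W_r^\circ$.

It follows that $U\cap W_r^\C$ is a dense constructible subset of $W_r^\C$, so it contains a Zariski open dense subset $O$. Since $W_r$ is Zariski dense in $W_r^\C$, the set $O\cap W_r$ is open and dense in $W_r$. Let $\cT\in O\cap W_r$. Conjugation permutes the summands of its unique complex decomposition. Distinct summands are orthogonal, whereas $\langle\cY,\bar\cY\rangle>0$, so every summand is real. This is therefore a real two-orthogonal decomposition of $\cT$, and there is no other.
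\end{proof}

If $n_1\le\cdots\le n_d$, the longest two-orthogonal decompositions have $n_1\cdots n_{d-1}$ summands \cite[Theorem 1.3]{RHST}. By Theorem~\ref{thm:main}, for generic coefficients they cannot be shortened.

\begin{remark}\label{rem:necessary}
Let $\cU_1,\dots,\cU_r$ be arbitrary rank-one tensors with unit factors. Suppose that, for generic $s$, each $s_j\cU_j$ is a critical rank-one approximation of $\sum_is_i\cU_i$. The corresponding equations \eqref{eq:critical} are linear in $s$, so they hold identically. Hence $\prod_{\ell\ne k}\langle\bu_i^{(\ell)},\bu_j^{(\ell)}\rangle=0$ for all $i\ne j$ and all $k$. This is two-orthogonality.
\end{remark}

The genericity condition in \cite{Ribot} is that the flattenings have distinct nonzero singular values. It does not suffice for Theorem~\ref{thm:main}, even when the given decomposition is bato.

\begin{example}\label{ex:circle}
The bato tensor
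\[
\cT=(\be_1\otimes\be_1+\be_2\otimes\be_2)\otimes\be_1\otimes\be_1+\be_1\otimes\be_1\otimes\be_2\otimes\be_2\in(\R^2)^{\otimes4}
\]
has $T^{(k)}(T^{(k)})^\top=\diag(2,1)$ for all $k$. So its bato decomposition is unique and its stabilizer in $G$ is finite. Yet each SVD of the matrix in parentheses gives a two-orthogonal decomposition of $\cT$, and there are infinitely many. This also shows that Theorem~\ref{thm:exceptional}(iii) fails without alignment.
\end{example}

\section{Basis-aligned two-orthogonal decompositions}\label{sec:bato}

\subsection{Rigidity}
By Lemma~\ref{lem:diagonal}, the space $V_L$ is perpendicular to every $G$-orbit that it meets. It shares this property with the Cartan subspaces of Dadok and Kac \cite{DK}, such as the diagonal matrices in the SVD. The next lemma provides a substitute for the finite Weyl group of that theory.

\begin{lemma}\label{lem:rigid}
Let $L,L'$ be partial Latin hyperrectangles, and let $R\subseteq G\times V_L$ be a semialgebraic set such that $g\cS\in V_{L'}$ for all $(g,\cS)\in R$. Then there are finitely many points $(g_j,\cS_j)\in R$ such that every $(g,\cS)\in R$ satisfies $g\cS=g_j\cS$ for some $j$.
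\end{lemma}

\begin{proof}
Let $\fg_\cS=\{\Omega\in\fg\mid\Omega\cS=0\}$. Every semialgebraic set is a finite union of connected smooth manifolds \cite[Proposition 2.9.10]{BCR}. So we can partition $R$ into finitely many such manifolds, on each of which $\dim\fg_\cS$ is constant. Pick one point in each. It suffices to show that $g(0)\cS(1)=g(1)\cS(1)$ for every smooth path $(g(t),\cS(t))$, $t\in[0,1]$, in one of the manifolds.

First we show that $\fg_{\cS(t)}$ does not depend on $t$. These spaces have constant dimension, so they form a smooth vector bundle over $[0,1]$. Let $\Omega(t)$ be a smooth section. Differentiating $\Omega\cS=0$ gives $\dot\Omega\cS=-\Omega\dot\cS$. Since $\cS,\dot\cS\in V_L$, Lemma~\ref{lem:diagonal} yields
\[
\|\dot\Omega\cS\|^2=-\langle\dot\Omega\cS,\Omega\dot\cS\rangle=\langle\Omega\dot\Omega\cS,\dot\cS\rangle=\langle[\Omega,\dot\Omega]\cS,\dot\cS\rangle=0.
\]
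Thus the derivative of each section is again a section, and so the subspace $\fg_{\cS(t)}$ is constant.

Now put $\xi=g^{-1}\dot g\in\fg$ and $\cS'=g\cS$. Then $\dot\cS'=g(\dot\cS+\xi\cS)$. Applying Lemma~\ref{lem:diagonal} to $L'$ and then to $L$, we get
\[
0=\langle(g\xi g^{-1})\cS',\dot\cS'\rangle=\langle\xi\cS,\dot\cS+\xi\cS\rangle=\|\xi\cS\|^2.
\]
Hence $\xi(t)\in\fg_{\cS(t)}=\fg_{\cS(1)}$. The curve $g(t)\cS(1)$ therefore has derivative $g(t)\xi(t)\cS(1)=0$.
\end{proof}

\subsection{The exceptional set}
Fix $L$ and $g\in G$. Call $a\in[n_k]$ \emph{fixed} in mode $k$ if $\pm\be_a$ is a column of $(g^{(k)})^{-1}$, and \emph{moved} otherwise. Let $m(g)$ be the number of tuples of $L$ with at least one moved coordinate. If $g$ gives a bato decomposition of $\cS\in V_L^\times$, then this decomposition contains $s_\bi\be_\bi$ exactly when all coordinates of $\bi$ are fixed. So it omits exactly $m(g)$ summands.

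\begin{lemma}\label{lem:half}
For every partial Latin hyperrectangle $L'$, the subspace $E=V_L\cap g^{-1}V_{L'}$ has codimension at least $m(g)/2$ in $V_L$.
\end{lemma}

\begin{proof}
Let $a$ be moved in mode $k$, and choose a column $\bu$ of $(g^{(k)})^{-1}$ with $u_a\ne0$. Since $\bu\ne\pm\be_a$, we have $u_b\ne0$ for some $b\ne a$. Let $\cS,\cS'\in E$. By Lemma~\ref{lem:diagonal}, applied in both bases, the matrix $S^{(k)}(S'^{(k)})^\top$ is diagonal and has $\bu$ as an eigenvector. So its $a$-th and $b$-th diagonal entries agree. In other words, the bilinear form
\[
\sum_{\bi\in L,\ i_k=a}s_\bi s'_\bi-\sum_{\bi\in L,\ i_k=b}s_\bi s'_\bi
\]
vanishes on $E\times E$. These forms are diagonal, and each tuple with a moved coordinate occurs in one of them. A generic linear combination of them therefore has rank $\rho\ge m(g)$. A subspace on which a bilinear form of rank $\rho$ vanishes has codimension at least $\rho/2$.
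\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
(i) For each partial Latin hyperrectangle $L'$, consider the semialgebraic set
\[
R=\{(g,\cS)\in G\times V_L^\times\mid g\cS\in V_{L'},\ m(g)\ge m\}.
\]
The set $B_m(L)$ is the union over $L'$ of the projections of these sets to $V_L^\times$. By Lemma~\ref{lem:rigid}, each projection is covered by finitely many subspaces $V_L\cap g_j^{-1}V_{L'}$ with $m(g_j)\ge m$. Conversely, every point of $V_L^\times$ in such a subspace belongs to $B_m(L)$. Lemma~\ref{lem:half} bounds the codimensions.

(ii) Suppose that $g$ gives a bato decomposition of $\cS\in V_L^\times$ and $m(g)\ge1$. By (i), the bound will follow from $m(g)\ge(1-2^{1-d})n^{d-1}$.

No tuple $\bi\in L$ has exactly one moved coordinate. Indeed, suppose that $i_\ell$ is fixed for all $\ell\ne k$. Contracting $\cS$ with these vectors $\be_{i_\ell}$ gives $s_\bi\be_{i_k}\ne0$. This is a multiple of a column of $(g^{(k)})^{-1}$, because $g\cS$ has partial Latin support. So $i_k$ is fixed too.

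If every tuple has a moved coordinate, then $m(g)=n^{d-1}$. Otherwise choose $\bi\in L$ with all coordinates fixed, and let $C_k$ be the set of fixed indices in mode $k$. Once all coordinates except the $k$-th and $\ell$-th are prescribed, $L$ is the graph of a permutation of $[n]$. If we prescribe them as in $\bi$, this permutation maps $C_k$ onto $C_\ell$. So all the $C_k$ have the same size $c$, and $c<n$. Now prescribe a third coordinate outside $C_3$, and coordinates $4,\dots,d$ as in $\bi$. The resulting permutation maps $C_1$ into the complement of $C_2$. Hence $c\le n/2$, and $m(g)\ge n^{d-1}-c^{d-1}\ge(1-2^{1-d})n^{d-1}$.

For sharpness let $n=4q$, identify $[n]$ with $\Z_q\times\Z_2\times\Z_2$, and let $L$ be the set of tuples with sum zero. Split $\R^n$ into coordinate planes indexed by the first two components $(a,b)\in\Z_q\times\Z_2$. In every mode, let $g$ fix the planes with $b=0$ and rotate those with $b=1$ by $\pi/4$. The space $V_L$ is a direct sum of blocks, one for each choice of planes with $\sum_k(a_k,b_k)=0$. Each block is the fixed space of $D^{\otimes d}$ in a copy of $(\R^2)^{\otimes d}$, where $D=\diag(1,-1)$.

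Since $D^{\otimes d}g=g^{-1}D^{\otimes d}$, a tensor $\cS$ in a block has $g\cS$ in that block exactly when $g^2\cS=\cS$. The set $J=\{k\mid b_k=1\}$ has even size, so $g^2$ is an involution of the block. If $J$ is empty, it is the identity. Otherwise it exchanges the coordinate vectors of the block in pairs, up to sign. Its fixed space then has half the dimension of the block and contains tensors of full support. The proportion of blocks with $J$ empty is $2^{1-d}$. Thus $V_L\cap g^{-1}V_L$ has codimension $(\frac12-2^{-d})n^{d-1}$ and meets $V_L^\times$. Since $m(g)\ge1$, its intersection with $V_L^\times$ lies in $B_1(L)$.

(iii) For each pair $L,L'$, apply Lemma~\ref{lem:rigid} to $\{(g,\cS)\in G\times V_L\mid g\cS\in V_{L'}\}$. Let $F\subset G$ be the finite set of all resulting $g_j$. After a change of basis, a given bato tensor $\cS$ lies in some $V_L$. If $g$ gives a bato decomposition of $\cS$, then $g\cS=g_0\cS$ for some $g_0\in F$. The element $g^{-1}g_0$ fixes $\cS$ and carries the decomposition given by $g_0$ to the one given by $g$. So there are at most $|F|$ classes of decompositions.
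\end{proof}

\subsection{Bato rank}
We begin with tensor products.

\begin{proposition}\label{prop:product}
For all bato tensors $\cS$ and $\cT$, the bato rank of $\cS\otimes\cT$ is the product of their bato ranks.
\end{proposition}

\begin{proof}
We may assume that both are nonzero. In any orthonormal bases, the support of $\cS\otimes\cT$ is the product of the two supports. A product of nonempty sets is a partial Latin hyperrectangle if and only if both sets are. The two families of bases can be chosen independently, so the minimal sizes multiply.
\end{proof}

For direct sums, we construct a bato tensor that splits under a Fourier transform, and regroup its pieces. Fix $d\ge3$, an integer $N\ge2$, and a prime $p\ge\max\{d,N+1\}$. Let
\[
L=\{(x+j,\,x+2j,\,\dots,\,x+dj)\mid x\in\Z_p,\ 0\le j\le N\}\subseteq\Z_p^d.
\]
We call $j$ the \emph{slope} of a tuple, and we call the pairs $(k,c_k)$ the \emph{vertices} of $\bc\in L$. Distinct tuples agree in at most one coordinate, so $L$ is a partial Latin hyperrectangle. Each vertex lies on exactly one tuple of each slope. Any two vertices are joined by a chain of tuples of slopes $0$ and $1$, so $L$ is connected. Choose $s_\bc>0$ for $\bc\in L$ such that, for each $k$, the $p$ numbers $\sigma_{k,x}=\sum_{c_k=x}s_\bc^2$ are distinct. Put $\cS_0=\sum_{\bc\in L}s_\bc\be_\bc$.

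For a finite abelian group $A$ and a map $h\colon L\to A$, define
\[
\cT(A,h)=|A|^{1-d/2}\sum_{\bc\in L}\ \sum_{b_1+\cdots+b_d=h(\bc)}s_\bc\,\be_{(c_1,b_1)}\otimes\cdots\otimes\be_{(c_d,b_d)}\in(\R^{\Z_p\times A})^{\otimes d}.
\]
This is a bato decomposition with $|L||A|^{d-1}$ summands. Let $\hat A$ be the character group of $A$. The Fourier transform $\hat f(\chi)=|A|^{-1/2}\sum_bf(b)\overline{\chi(b)}$ identifies $\R^A$ with the space of functions $\phi\colon\hat A\to\C$ satisfying $\phi(\bar\chi)=\overline{\phi(\chi)}$. The inner product becomes $\sum_\chi\phi(\chi)\overline{\psi(\chi)}$. A vector in mode $k$ is then a family $(\phi_{k,x})_{x\in\Z_p}$ of such functions. By orthogonality of characters, $\cT(A,h)$ is the multilinear form
\begin{equation}\label{eq:fourier}
\sum_{\chi\in\hat A}\sum_{\bc\in L}s_\bc\,\omega_\bc(\chi)\prod_{k=1}^d\phi_{k,c_k}(\chi),\qquad\text{where }\omega_\bc(\chi)=\chi(h(\bc)).
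\end{equation}

From now on let $A=\Z_3^N$, with basis $\epsilon_1,\dots,\epsilon_N$. For each $j\in[N]$, let $h$ take the value $\epsilon_j$ on one tuple of slope $j$. Let $h$ vanish on all other tuples.

\begin{lemma}\label{lem:dense}
Every bato decomposition of $\cT=\cT(A,h)$ has $|L||A|^{d-1}$ summands.
\end{lemma}

\begin{proof}
Fix a bato decomposition and its orthonormal bases. By Lemma~\ref{lem:diagonal}, the basis vectors in mode $k$ are eigenvectors of $T^{(k)}(T^{(k)})^\top$. This matrix acts on $\R^{\{x\}\times A}$ as the scalar $\sigma_{k,x}$, and these scalars are distinct. So the basis in mode $k$ is a union of orthonormal bases $\cB_{k,x}$ of the spaces $\R^{\{x\}\times A}$. We view their elements as functions on $\hat A$.

Fix $\bc\in L$ and $k\in[d]$, and choose $\phi_\ell\in\cB_{\ell,c_\ell}$ for $\ell\ne k$. By \eqref{eq:fourier}, contracting $\cT$ with these vectors gives the conjugate of $s_\bc\omega_\bc\prod_{\ell\ne k}\phi_\ell$, as a vector in $\R^{\{c_k\}\times A}$. If this product is not identically zero, there is a unique $\phi_k\in\cB_{k,c_k}$ such that $\phi_1,\dots,\phi_d$ are the factors of a summand. It therefore suffices to prove that the basis functions vanish nowhere.

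Since a summand is a critical rank-one approximation, its factors satisfy
\begin{equation}\label{eq:product}
\omega_\bc\prod_{\ell\ne k}\phi_\ell=\lambda\bar\phi_k\qquad\text{for all }k\in[d]
\end{equation}
with a common real $\lambda\ne0$. Multiplying by $\phi_k$ shows that $\rho=|\phi_k|$ does not depend on $k$ and that $\rho^d=|\lambda|\rho^2$. As $d\ge3$, the factors have a common support and constant modulus on it.

Fix $\chi_0\in\hat A$, and let $\cP_{k,x}$ be the nonempty set of functions in $\cB_{k,x}$ that do not vanish at $\chi_0$. Given $\bc\in L$, any choice of functions from $d-1$ of the sets $\cP_{\ell,c_\ell}$ extends to a summand, whose last factor lies in the remaining set. Since $d-1\ge2$ and $L$ is connected, all functions in all the sets $\cP_{k,x}$ have the same support $Y=Y(\chi_0)$. This set is closed under conjugation. We show that it contains the trivial character.

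Let $\Gamma$ be the group of nowhere vanishing complex functions on $Y$, modulo constants. Let $P_{k,x}$ be the image of $\cP_{k,x}$ in $\Gamma$. Fix $\bc$ and abbreviate $P_k=P_{k,c_k}$. Equation \eqref{eq:product} gives
\begin{equation}\label{eq:cosets}
\omega_\bc\prod_{\ell\ne k}P_\ell\subseteq P_k^{-1}\qquad\text{for all }k\in[d].
\end{equation}
In particular, $|P_\ell P_m|\le|P_k|$ for distinct $k,\ell,m$. So all the $P_k$ have the same size, and $|P_\ell P_m|=|P_\ell|$. The translates $\psi P_\ell$ with $\psi\in P_m$ therefore coincide, and $P_m$ lies in a coset of the stabilizer $H$ of $P_\ell$. Since $P_\ell$ is a union of cosets of $H$ and $|P_\ell|=|P_m|$, both sets are single cosets of $H$. By connectedness, all the $P_{k,x}$ are cosets of one subgroup $H$.

In $\Gamma/H$, equation \eqref{eq:cosets} reads $\omega_\bc\prod_kP_{k,c_k}=1$. Multiply these identities over the tuples of slope $j$. Each vertex occurs once, so the class of the product of the $\omega_\bc$ does not depend on $j$. This product is $1$ for $j=0$, and it is the function $\chi\mapsto\chi(\epsilon_j)$ for $j\ge1$. Hence the function $\chi\mapsto\chi(b)$ belongs to $H$ for every $b\in A$.

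Take $\phi\in\cP_{k,x}$ and $b\in A$. The function $\chi\mapsto\chi(b)\phi(\chi)$ is a multiple of some $\phi'\in\cP_{k,x}$. If $\phi'\ne\phi$, orthogonality gives $\sum_{\chi\in Y}\chi(b)=0$. If $\phi'=\phi$, then $\chi(b)$ is constant on $Y$. The constant is a cube root of unity, and it is real because $Y$ is closed under conjugation, so it equals $1$. In both cases $\sum_{\chi\in Y}\chi(b)\ge0$, and the sum is positive for $b=0$. Thus $\sum_{\chi\in Y}\sum_{b\in A}\chi(b)>0$, and $Y$ contains the trivial character $1$.

It follows that $Y(\chi_0)=Y(1)$ for every $\chi_0$. Hence $Y(1)=\hat A$, and the basis functions vanish nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additivity}]
The nontrivial characters of $A$ form $q=(3^N-1)/2$ conjugate pairs. Grouping the terms of \eqref{eq:fourier} accordingly gives an orthogonal equivalence
\[
\cT(A,h)\cong\cS_0\oplus\bigoplus_{\{\chi,\bar\chi\}}\cT_\chi.
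\]
Here $\cS_0$ comes from the trivial character. In the isometric coordinates $\zeta_{k,x}=\sqrt2\,\phi_{k,x}(\chi)\in\C=\R^2$, the tensor $\cT_\chi$ is the real multilinear form
\[
2^{1-d/2}\operatorname{Re}\sum_{\bc\in L}s_\bc\,\chi(h(\bc))\prod_k\zeta_{k,c_k}.
\]
It depends only on the map $\chi\circ h$, whose values lie in the group $\mu_3$ of cube roots of unity. The same computation for $\mu_3$ gives $\cT(\mu_3,\chi\circ h)\cong\cS_0\oplus\cT_\chi$.

Let $\cT=\cT(A,h)$, and let $\cS$ be the direct sum of $q-1$ copies of $\cS_0$. Both are bato, and
\[
\cS\oplus\cT\cong\bigoplus_{\{\chi,\bar\chi\}}\cT(\mu_3,\chi\circ h).
\]
The right side has a bato decomposition with $q\,3^{d-1}|L|$ summands. By Lemma~\ref{lem:dense},
\[
\frac{\batorank(\cS\oplus\cT)}{\batorank(\cT)}\le\frac{q\,3^{d-1}}{3^{N(d-1)}}<3^{\,d-1-N(d-2)},
\]
which tends to zero as $N\to\infty$.
\end{proof}

\begin{example}
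Take $d=p=3$ and $N=2$. Then $\cT\in(\R^{27})^{\otimes3}$ has bato rank $729$. Its direct sum with the bato tensor $\cS\in(\R^9)^{\otimes3}$ has bato rank at most $324$.
\end{example}

\section{The bato variety}\label{sec:variety}

Let $G_0=\prod_k\mathrm{SO}(n_k)$, and let $G_0^\C=\prod_k\mathrm{SO}(n_k,\C)$ act on $V^\C=V\otimes\C$. Since $V_L$ is stable under sign changes of basis vectors, $X_L=G_0V_L$. Call $\cS\in V^\C$ \emph{minimal} if $\langle\Omega\cS,\bar\cS\rangle=0$ for all $\Omega\in\fg$. This says that $\cS$ is a critical point of the Hermitian norm on its $G_0^\C$-orbit. We use three classical results.
\begin{enumerate}[label=(\alph*)]
\item If $\cS$ is minimal, then $G_0^\C\cS$ is closed, and the minimal points of this orbit are exactly the points of $G_0\cS$. This is the Kempf--Ness theorem \cite{KN}.
\item The ring of $G_0^\C$-invariant polynomials has finitely many homogeneous generators of positive degree, and they separate distinct closed orbits \cite[Chapter 2]{DerksenKemper}.
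\item If homogeneous polynomials of positive degree on a complex vector space vanish simultaneously only at the origin, then they define a finite morphism \cite[Chapter 2]{DerksenKemper}. In particular, its image is Zariski closed.
\end{enumerate}
The first half of the following proof adapts the treatment of Cartan subspaces in \cite{DK}. The second half uses that real tensors have closed complex orbits, a fact that goes back to Birkes \cite{Birkes}.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\pi\colon V^\C\to\C^M$ be the map given by the generators in (b). If $\cS\in V_L^\C=V_L\otimes\C$, then $\bar\cS\in V_L^\C$, so $\cS$ is minimal by Lemma~\ref{lem:diagonal}. By (a) its orbit is closed. By (b) we have $\pi(\cS)\ne\pi(0)=0$ unless $\cS=0$. Hence $Z=\pi(V_L^\C)$ is Zariski closed, by (c). We claim that
\[
X_L=\{\cT\in V\mid\pi(\cT)\in Z\}.
\]
The right side is a real algebraic set, and it contains $X_L$ because $\pi$ is invariant.

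Conversely, let $\cT$ be real with $\pi(\cT)=\pi(\cS)$ for some $\cS\in V_L^\C$. The tensor $\cT$ is minimal, since $\langle\Omega\cT,\cT\rangle=0$ by skew-symmetry. So the orbits of $\cS$ and $\cT$ are both closed, and they coincide by (b). By (a), $\cS=g\cT$ for some $g\in G_0$. Thus $\cS$ is real, and $\cT\in G_0V_L=X_L$.

The other two sets in the theorem are finite unions of sets $X_L$.
\end{proof}

Together with \cite[Theorem 1.7]{Ribot}, this shows that the set of bato tensors is itself a real algebraic variety, whose irreducible components are the sets $X_L$ with $L$ maximal.

Unlike Theorem~\ref{thm:main}, Theorems~\ref{thm:exceptional} and~\ref{thm:closed} depend on alignment. We have not determined the exact exceptional set in Theorem~\ref{thm:main}, and Corollary~\ref{cor:variety} decomposes only a dense open subset of $W_r$.

\begin{question}
For which formats and which $r$ does every point of $W_r$ have a two-orthogonal decomposition?
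\end{question}

\end{document}
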